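# Instanton condensation and the large $N$ limit of five-dimensional twisted indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large $N$ limit of the topologically twisted index on $\mathcal M_4\times S^1$, keeping the instantons, for $\mathcal N=2$ SYM and for the $\mathrm{USp}(2N)$ theory with $N_f$ flavors and an antisymmetric hypermultiplet. Earlier computations dropped the instantons and conjectured that the Seiberg-Witten prepotential should be extremized. We show that the instantons contribute at leading order, and that the conjectured condition is the saddle point equation for their density. We solve the full saddle point equations on every smooth compact toric Kähler surface, with arbitrary flavor fluxes and both equivariant parameters. The result is a sum of gravitational blocks, one for each fixed point, in agreement with supergravity. We also find the instanton distribution in closed form and explain why the zero-instanton matrix model gives a different answer.

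## 1 Introduction

This paper concerns the topologically twisted index of five-dimensional $\mathcal N=1$ gauge theories on $\mathcal M_4\times S^1$, where $\mathcal M_4$ is a toric Kähler surface with $d$ fixed points. Hosseini, Yaakov and Zaffaroni [1] expressed it by gluing Nekrasov partition functions,

$$
Z=\sum_{\mathfrak p}\oint \mathrm da\,\prod_{l=1}^{d}Z_{\rm Nekrasov}\big(a^{(l)},\Delta^{(l)},\epsilon_1^{(l)},\epsilon_2^{(l)}\big).\tag{1.1}
$$

Here $\mathfrak p$ are gauge fluxes and $\Delta$ are flavor chemical potentials. We consider the two theories studied in [1]. The first is $\mathcal N=2$ SYM with gauge group $\mathrm{SU}(N)$, related to black strings in AdS$_7\times S^4$. The second is the $\mathrm{USp}(2N)$ theory with $N_f<8$ flavors and an antisymmetric hypermultiplet, related to AdS$_6$ black holes in massive type IIA.

### 1.1 The conjectured saddle point

The large $N$ index on $\Sigma_{\mathfrak g_1}\times\Sigma_{\mathfrak g_2}\times S^1$ was evaluated in [1], and independently by Crichigno, Jain and Willett [2]. Both papers discard the instantons and postulate the condition

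$$
\frac{\partial\mathcal F}{\partial a_j}=0,\tag{1.2}
$$

where $\mathcal F$ is the Seiberg-Witten prepotential. The result agrees with holography [3–5]. It was extended to one equivariant parameter in [6,7] under an assumption of the same kind, and [7] leaves a derivation from first principles as an open problem.

The assumption matters. If one instead extremizes the zero-instanton integrand over the fluxes, one obtains a different answer for the $\mathrm{USp}(2N)$ theory and no answer for SYM [1, app. D].

More is known in gravity. The entropy function was conjectured to be a sum of gravitational blocks [10], for general toric $\mathcal M_4$ in [11], and this was derived by equivariant methods in [12,13]. For M5-branes it also follows from the anomaly polynomial [14]. To our knowledge it has not been obtained from (1.1).

### 1.2 The saddle point with instantons

We show that the complete integrand of (1.1) has a large $N$ saddle point, with no condition added by hand, whose value is

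$$
\boxed{\ \log Z\approx\sum_{l=1}^{d}\frac{\mathcal B\big(\Delta_1^{(l)}\Delta_2^{(l)}\big)}{\epsilon_1^{(l)}\epsilon_2^{(l)}}\ }\qquad
\mathcal B(P)=\begin{cases}\dfrac{g_{\rm YM}^2N^3}{192\pi^2}\,P^2,&\text{SYM},\\[3mm] \dfrac{4\sqrt2}{15}\dfrac{N^{5/2}}{\sqrt{8-N_f}}\,P^{3/2},&\mathrm{USp}(2N).\end{cases}\tag{1.3}
$$

The circle has unit length, and $\approx$ means equality at leading order in $N$. The result holds for every smooth compact toric $\mathcal M_4$, for all flavor fluxes, and at finite $\epsilon_1,\epsilon_2$. In the non-equivariant limit the saddle satisfies (1.2).

The mechanism can be seen by counting variables. On $S^2\times S^1$, a holonomy and a flux give two variables for two blocks, so the blocks are extremized independently [8,9]. On $\mathcal M_4\times S^1$, a holonomy and $d-2$ fluxes give only $d-1$ variables for $d$ blocks. The instanton density supplies the missing one. It can do so because the attraction between an instanton and the nearby Coulomb branch eigenvalues cancels the instanton mass.

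Our derivation is a saddle point computation and has the usual limitations. We take (1.1) as given and, as in [1], ignore the stability conditions on the fluxes at large $N$. We evaluate the integrand, with error bounds, for integer fluxes and non-negative instanton density. The result is a polynomial, which we extremize over complex values of its arguments, as in the direct method of [9]. We do not determine the integration contours, so we do not prove that this saddle dominates. The extension to higher genus needs one more assumption, stated in section 4.3.

Combining instanton positions and Coulomb parameters into a single profile is an idea of Nekrasov and Okounkov [15], extended to symplectic groups in [16]. They use it for $\epsilon_{1,2}\to0$ at fixed $N$, whereas we need $N\to\infty$ at fixed $\epsilon_{1,2}$. That instantons can survive at large $N$ is known from two-dimensional Yang-Mills theory [17]. On $S^4$ and $S^5$ their weight was examined in [18,19] and found to be suppressed.

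### 1.3 Overview

Section 2 collects the integrand. In section 3 we compute its large $N$ limit and derive (1.3). Section 4 treats the non-equivariant limit, section 5 compares with holography, and section 6 lists open problems. Two appendices contain the Fourier transforms and the error estimates.

## 2 The matrix model on $\mathcal M_4\times S^1$

### 2.1 Geometry and fluxes

Let $\vec n_1,\dots,\vec n_d$ be the cyclically ordered vectors of the fan. The weights at the $l$-th fixed point are defined by

$$
(\epsilon_1,\epsilon_2)=\epsilon_1^{(l)}\vec n_l+\epsilon_2^{(l)}\vec n_{l+1}.\tag{2.1}
$$

We write $e_l=\epsilon_1^{(l)}\epsilon_2^{(l)}$ and $\epsilon_\pm^{(l)}=\frac12(\epsilon_1^{(l)}\pm\epsilon_2^{(l)})$. The arguments in (1.1) are

$$
a_j^{(l)}=a_j+\epsilon_1^{(l)}\mathfrak p_{j,l}+\epsilon_2^{(l)}\mathfrak p_{j,l+1},\qquad
\Delta_\varsigma^{(l)}=\Delta_\varsigma+\epsilon_1^{(l)}\mathfrak r_{\varsigma,l}+\epsilon_2^{(l)}\mathfrak r_{\varsigma,l+1},\tag{2.2}
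$$

with $j=1,\dots,N$ and $\varsigma=1,2$. Here $\Delta_1$ and $\mathfrak r_{1,l}$ are the chemical potential and fluxes of the adjoint or antisymmetric hypermultiplet. Their partners are fixed by $\Delta_1+\Delta_2=2\pi$ and $\mathfrak r_{1,l}+\mathfrak r_{2,l}=1$, so that $\Delta_1^{(l)}+\Delta_2^{(l)}=2\pi+2\epsilon_+^{(l)}$. We also define

$$
P^{(l)}=\Delta_1^{(l)}\Delta_2^{(l)},\qquad \zeta^{(l)}=\Delta_1^{(l)}-\epsilon_+^{(l)},\qquad \langle X\rangle=\sum_{l=1}^d\frac{X^{(l)}}{e_l}.\tag{2.3}
$$

The fluxes define classes $\mathfrak p_j,\mathfrak r_\varsigma\in H^2(\mathcal M_4)$, with $\mathfrak r_1+\mathfrak r_2=c_1(\mathcal M_4)$. The fixed point theorem gives

$$
\langle1\rangle=\langle a_j\rangle=0,\qquad \lim_{\epsilon\to0}\langle f(a,\Delta)\rangle=\int_{\mathcal M_4}f(a+\mathfrak p,\Delta+\mathfrak r).\tag{2.4}
$$

We take $0<\Delta_\varsigma<2\pi$, and $\epsilon_{1,2}$ real, generic and independent of $N$. We also take them small enough that all $\zeta^{(l)}\pm\epsilon^{(l)}_+$ and $\zeta^{(l)}\pm\epsilon^{(l)}_-$ lie in $(0,2\pi)$. Other values are reached by analytic continuation of the final result.

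Exactly one cone of the fan contains $-(\epsilon_1,\epsilon_2)$. We label it $l=1$, so that

$$
\epsilon_1^{(1)}<0,\qquad\epsilon_2^{(1)}<0.\tag{2.5}
$$

A shift $\mathfrak p_{j,l}\to\mathfrak p_{j,l}+\vec m_j\cdot\vec n_l$ can be absorbed in $a_j$. We use it to set $\mathfrak p_{j,1}=\mathfrak p_{j,2}=0$, so that $a^{(1)}=a$. The linear map

$$
(a_j,\mathfrak p_{j,3},\dots,\mathfrak p_{j,d})\longmapsto\big(a_j^{(2)},\dots,a_j^{(d)}\big)\tag{2.6}
$$

is then invertible. Indeed, if the image vanishes, $\langle a_j\rangle=0$ gives $a_j=0$, and (2.2) gives $\mathfrak p_{j,3}=0$, $\mathfrak p_{j,4}=0$ and so on.

### 2.2 Perturbative contribution

Let $z^{(l)}$ be of the form (2.2), with integer fluxes. The equivariant index of the corresponding line bundle is a finite sum,

$$
\sum_{l=1}^d\frac{e^{\mathrm iz^{(l)}}}{\big(1-e^{-\mathrm i\epsilon_1^{(l)}}\big)\big(1-e^{-\mathrm i\epsilon_2^{(l)}}\big)}=\sum_{w\in z+\mathbb Z\epsilon_1+\mathbb Z\epsilon_2}m_w\,e^{\mathrm iw}.\tag{2.7}
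$$

Define $\mathcal D(z)=\prod_w\big(2\sin\frac w2\big)^{m_w}$. Up to a phase that is subleading at large $N$, the classical and one-loop factors of [1] are

$$
Z_{\rm pert}=\exp\Big(\frac{4\pi^2}{g_{\rm YM}^2}\sum_j\langle a_j^2\rangle\Big)\,
\frac{\prod_\alpha\mathcal D\big(\alpha(a)+2\pi\big)}{\prod_\mu\mathcal D\big(\mu(a)+\Delta_1-2\epsilon_+\big)}.\tag{2.8}
$$

Here $\alpha$ runs over the roots and $\mu$ over the hypermultiplet weights. The fundamentals carry their own chemical potentials in place of $\Delta_1$.

The shift by $2\pi$ fixes the branch of the logarithm, and it is the choice made in [1]. It does not change the product. The multiplicities of $\pm\alpha$ add up to $c_1\cdot\alpha(\mathfrak p)$ modulo 2, and $\sum_{\alpha>0}\alpha$ is even on the coroot lattice.

### 2.3 Instanton contribution

We use the ADHM contour integrals [20–22] and suppress the label $l$. Define

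$$
s_\eta(z)=4\sin\tfrac{\eta+z}2\sin\tfrac{\eta-z}2=2(\cos z-\cos\eta),
$$

$$
H_1=\frac{s_\zeta}{s_{\epsilon_+}},\qquad
H_2=\frac{s_0\,s_{2\epsilon_+}\,s_{\zeta+\epsilon_-}\,s_{\zeta-\epsilon_-}}{s_{\epsilon_1}\,s_{\epsilon_2}\,s_{\zeta+\epsilon_+}\,s_{\zeta-\epsilon_+}}.\tag{2.9}
$$

For SYM, up to a factor independent of $a$,

$$
Z_{\rm inst}=\sum_{K\ge0}\frac{C^K}{K!}\oint\prod_{I=1}^K\mathrm d\phi_I\,W(\phi_I)\prod_{I,j}H_1(\phi_I-a_j)\prod_{I<J}H_2(\phi_I-\phi_J).\tag{2.10}
$$

Here $W=q=e^{-8\pi^2/g_{\rm YM}^2}$, and $C$ depends only on $\epsilon_{1,2}$ and $\zeta$.

For the $\mathrm{USp}(2N)$ theory the ADHM group is $\mathrm O(k)$. The identity component with $k=2K$ gives (2.10) with two changes. Each factor $H_{1,2}(x-y)$ is accompanied by its image $H_{1,2}(x+y)$, and

$$
W(\phi)=\frac{q^2\prod_{f=1}^{N_f}s_{m_f}(\phi)}{\big(s_{\epsilon_1}s_{\epsilon_2}s_{\zeta+\epsilon_+}s_{\zeta-\epsilon_+}\big)(2\phi)}.\tag{2.11}
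$$

The flavor masses $m_f$ are real and generic. The other components, and odd $k$, add at most two eigenvalues frozen at $0$ or $\pi$, which do not affect the leading order.

## 3 Large $N$ limit

We take $a_j=\mathrm iu_j$, with $u_j$ real and increasing. For SYM the $u_j$ and the fluxes are traceless, and for $\mathrm{USp}(2N)$ we take $u_j>0$. The eigenvalues fill an interval of length of order $L$, with a density $\rho(u)=O(N/L)$ normalized to $N$. The two theories can be treated together with the following notation.

| | SYM | $\mathrm{USp}(2N)$ |
|---|---|---|
| $L$ | $\lambda=g_{\rm YM}^2N$ | $N^{1/2}$ |
| $V(u)$ | $4\pi^2Nu^2/\lambda$ | $(8-N_f)u^3/6$ |
| $\nu_j$ | $j-\frac{N+1}2$ | $j-1$ |
| range of $\int\mathrm du$ | $\mathbb R$ | $\mathbb R_{>0}$ |

For SYM we require $1\ll\lambda\ll N/\log N$, which includes the strong coupling 't Hooft limit of [1]. For $\mathrm{USp}(2N)$ we keep $g_{\rm YM}$ fixed. In both cases $\log Z$ will be of order $N^2L$.

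The fluxes scale like the eigenvalues, $|\alpha(\mathfrak p)|=O(1+|\alpha(u)|)$.

We place the instantons at the fixed point $l=1$, and show in section 3.4 that the other fixed points stay empty. Their positions are $\phi_I=\mathrm iv_I$, with density

$$
\sigma(u)=NL\,\sigma_0(u/L)\ge0.\tag{3.1}
$$

The function $\sigma_0$ has compact support and a Lipschitz derivative. For $\mathrm{USp}(2N)$ we require this of its even extension. The instanton number is therefore $K=O(NL^2)$.

Appendix B shows that everything we drop from the logarithm of the integrand is $O(N^2+NL^2\log N)$, which is small compared with $N^2L$.

### 3.1 Perturbative contribution at large $N$

For $\varkappa=\operatorname{sign}\operatorname{Im}w\neq0$ we have the identity

$$
\log\Big(2\sin\frac w2\Big)=-\frac{\mathrm i\varkappa}2(w-\pi)+\log\big(1-e^{\mathrm i\varkappa w}\big).\tag{3.2}
$$

The second term has short range and is subleading. All the weights in (2.7) have the same imaginary part, so we only need $\sum_wm_w(w-\pi)$. To compute it, rescale $(z,\epsilon)\to\xi(z,\epsilon)$ in (2.7), multiply by $e^{-\mathrm i\pi\xi}$, and take the term linear in $\xi$. This gives

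$$
\sum_wm_w(w-\pi)=\big\langle Q(z+\epsilon_+-\pi)\big\rangle,\qquad Q(Y)=\frac{Y^3}6-\frac{\epsilon_1^2+\epsilon_2^2}{24}\,Y.\tag{3.3}
$$

For the vector multiplet the argument of $Q$ is $\alpha(a)+\frac12(\Delta_1+\Delta_2)$. For the adjoint or antisymmetric hypermultiplet it is $\alpha(a)+\frac12(\Delta_1-\Delta_2)$. All quantities here are evaluated at the fixed points. We combine $\pm\alpha$ using

$$
Q(M+y)-Q(M-y)=\frac{y^3}3+yM^2-\frac{\epsilon_1^2+\epsilon_2^2}{12}\,y.
$$

Take a root with $\alpha(u)>0$ that is also a hypermultiplet weight, and write $a^{(l)}=\mathrm iu^{(l)}$. The two multiplets together contribute

$$
-\frac{\mathrm i}2\big\langle\alpha(a)\,\Delta_1\Delta_2\big\rangle=\frac12\big\langle P\,\alpha(u)\big\rangle.\tag{3.4}
$$

The sum of $\frac12\alpha(u)$ over these roots is $\sum_j\nu_ju_j$.

For SYM the remaining term is the classical one, $-\sum_j\langle V(u_j)\rangle$. For $\mathrm{USp}(2N)$ the classical term is subleading. The long roots give $-\frac86\sum_j\langle u_j^3\rangle$ and the fundamentals give $\frac{N_f}6\sum_j\langle u_j^3\rangle$. In both theories, therefore,

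$$
\log Z_{\rm pert}\approx-\big\langle F(u,P)\big\rangle,\qquad F(u,P)=\sum_{j=1}^N\big[V(u_j)-P\,\nu_ju_j\big].\tag{3.5}
$$

The function $F(u,\Delta_1\Delta_2)$ is $2\pi\mathrm i$ times the large $N$ prepotential of [1].

It will be useful to write $F$ in terms of the counting function $\nu(u)$, defined by $\nu(u_j)\approx\nu_j$ and $\nu'=\rho$. Let $\nu_\infty=\frac N2\operatorname{sign}u$ for SYM and $\nu_\infty=N$ for $\mathrm{USp}(2N)$. Integrating by parts, and using $V(0)=0$, we find

$$
F[\nu]=\int\mathrm du\,\Big[\frac P2\big(\nu^2-\nu_\infty^2\big)-V'\,(\nu-\nu_\infty)\Big].\tag{3.6}
$$

### 3.2 Instanton contribution at large $N$

In this subsection all parameters refer to $l=1$. Since $a^{(1)}=a$, the instanton integrand does not depend on the gauge fluxes.

In both theories

$$
\log W(\mathrm iv)=-V''(v)+O(1).\tag{3.7}
$$

For SYM this is just $\log q$. For $\mathrm{USp}(2N)$ it follows from (2.11) and $\log s_\eta(\mathrm iv)=|v|+O(1)$. This term is of order $N/L$, and it is the usual reason for discarding instantons [1,23].

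However, the interactions are of the same order. The kernels $h_{1,2}(u)=\log H_{1,2}(\mathrm iu)$ are real, even and exponentially decaying. Appendix A shows that, given (2.5), their Fourier transforms are

$$
\hat h_1(\omega)=\frac{4\pi\sinh\frac{\Delta_1\omega}2\sinh\frac{\Delta_2\omega}2}{\omega\sinh\pi\omega},\qquad
\hat h_2(\omega)=-4\sinh\frac{\epsilon_1\omega}2\sinh\frac{\epsilon_2\omega}2\,\hat h_1(\omega).\tag{3.8}
$$

The density $\sigma$ varies on the scale $L\gg1$, so only small $\omega$ matters. There,

$$
\hat h_1=P+O(\omega^2),\qquad\hat h_2=-e_1P\,\omega^2+O(\omega^4).\tag{3.9}
$$

It follows that

$$
\sum_{I,j}h_1(v_I-u_j)\approx P\int\mathrm du\,\sigma\rho,\qquad
\sum_{I<J}h_2(v_I-v_J)\approx-\frac{e_1P}2\int\mathrm du\,(\sigma')^2.\tag{3.10}
$$

For $\mathrm{USp}(2N)$, the sums including images are half of the corresponding sums for the doubled sets $\{\pm v_I\}$ and $\{\pm u_j\}$, up to a subleading diagonal term. So (3.10) holds with integrals over $u>0$.

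The logarithm of the ADHM integrand is therefore

$$
S_{\rm inst}\approx\int\mathrm du\,\Big[\sigma\,\big(P\rho-V''\big)-\frac{e_1P}2(\sigma')^2\Big].\tag{3.11}
$$

Each term is of order $N^2L$, like the perturbative contribution.

Now define the dressed counting function

$$
\tilde\nu=\nu+e_1\sigma'.\tag{3.12}
$$

Since (3.6) is quadratic in $\nu$,

$$
F[\tilde\nu]-F[\nu]=e_1\int\mathrm du\,\Big[(P\nu-V')\,\sigma'+\frac{e_1P}2(\sigma')^2\Big]=-e_1S_{\rm inst}.\tag{3.13}
$$

The last step is an integration by parts. For $\mathrm{USp}(2N)$ there is no boundary term at the origin, because $\nu(0)=V'(0)=0$. The whole effect of the instantons is thus to replace $\nu$ by $\tilde\nu$ in the first block.

We consider configurations with monotonic $\tilde\nu$, and define dressed eigenvalues by $\tilde\nu(\tilde u_j)=\nu_j$. For SYM they are traceless. They can be used as variables in place of $\sigma$, which is recovered as

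$$
\sigma(u)\approx\frac1{e_1}\sum_j\big[(\tilde u_j-u)_+-(u_j-u)_+\big],\qquad y_+=\max(y,0).\tag{3.14}
$$

This is non-negative whenever each $\tilde u_j$ is displaced from $u_j$ away from the origin.

### 3.3 Partition function at large $N$

Adding (3.5) and (3.11), and using (3.13), we obtain the logarithm of the complete integrand:

$$
S=-\frac{F\big(\tilde u,P^{(1)}\big)}{e_1}-\sum_{l=2}^d\frac{F\big(u^{(l)},P^{(l)}\big)}{e_l}.\tag{3.15}
$$

This is a polynomial in $a$, $\mathfrak p$ and $\tilde u$. By (2.6), extremizing over $a$ and $\mathfrak p$ is the same as extremizing over $u^{(2)},\dots,u^{(d)}$. Extremizing over the instantons varies $\tilde u$. The $d$ blocks are therefore independent, and the saddle point equations are

$$
V'(\tilde u_j)=P^{(1)}\nu_j,\qquad V'\big(u_j^{(l)}\big)=P^{(l)}\nu_j\quad(l\ge2).\tag{3.16}
$$

For SYM, the Lagrange multipliers for tracelessness vanish because $\sum_j\nu_j=0$.

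Each equation in (3.16) extremizes the prepotential at one fixed point. The solution is

$$
\tilde u_j=c^{(1)}x_j,\qquad u_j^{(l)}=c^{(l)}x_j,\qquad c^{(l)}=c\big(P^{(l)}\big),
$$

where, with $s=j/N$,

$$
\begin{aligned}
&\text{SYM:}&&x=2s-1,&&c(P)=\frac{\lambda P}{16\pi^2},\\
&\mathrm{USp}(2N)\text{:}&&x=\sqrt s,&&c(P)=\sqrt{\frac{2NP}{8-N_f}}.
\end{aligned}\tag{3.17}
$$

It is the only solution of (3.16) with all these eigenvalues in the chosen Weyl chamber. The corresponding gauge fluxes are imaginary, as in [1,9].

The potential $V$ is homogeneous of degree two or three. Hence (3.16) gives

$$
\begin{aligned}
&\text{SYM:}&&-F=\tfrac12P\sum_j\nu_ju_j\approx\tfrac1{12}N^2P\,c(P),\\
&\mathrm{USp}(2N)\text{:}&&-F=\tfrac23P\sum_j\nu_ju_j\approx\tfrac4{15}N^2P\,c(P).
\end{aligned}\tag{3.18}
$$

In both cases $-F=\mathcal B(P)$. Substituting in (3.15) gives $\log Z\approx\langle\mathcal B(P)\rangle$, which is (1.3).

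### 3.4 The instanton distribution

The Coulomb parameters are fixed by the constraint $\langle a_j\rangle=0$:

$$
u_j=\bar c\,x_j,\qquad \bar c=c^{(1)}-e_1B,\qquad B\equiv\big\langle c(P)\big\rangle.\tag{3.19}
$$

By (2.4), $B$ stays finite as $\epsilon\to0$, so $\bar c>0$ for small enough $\epsilon$. Equation (3.14) now gives

$$
\sigma(u)=\frac N{e_1}\int_0^1\mathrm ds\,\Big[\big(c^{(1)}x-u\big)_+-\big(\bar c\,x-u\big)_+\Big],\qquad
K=\frac N2\,B\,\big(c^{(1)}+\bar c\big)\int_0^1\mathrm ds\,x^2.\tag{3.20}
$$

The saddle is free of instantons only when $B=0$.

If $B<0$ the density is negative. The saddle is then defined by continuing the polynomial (3.15) in $\tilde u$, as we have already done in the fluxes.

If $B>0$ the density is non-negative and of the form (3.1). In this case it maximizes the instanton action for the given $a^{(l)}$, as we now check at each fixed point.

**The fixed point $l=1$.** From (3.11),

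$$
\frac{\delta S_{\rm inst}}{\delta\sigma}=P^{(1)}\tilde\nu'-V''.\tag{3.21}
$$

By (3.16) this vanishes for $|u|<c^{(1)}$, which is the support of $\sigma$. Outside the support it equals $-V''<0$. Since (3.11) is strictly concave, (3.20) is its unique maximum among all non-negative densities. No monotonicity of $\tilde\nu$ has to be assumed here.

**The fixed points $l\ne1$.** The condition (2.5) fails there, and appendix A gives

$$
\hat h_1(0)=P-4\pi\max(\epsilon_+,0),\qquad
\hat h_2(0)=-2\pi\big(|\epsilon_1|+|\epsilon_2|-|\epsilon_1+\epsilon_2|\big).\tag{3.22}
$$

The density of the $u_j^{(l)}$ is $\rho^{(l)}=V''/P^{(l)}$ on its support. The term linear in an instanton density $\sigma_l$ therefore has coefficient $\hat h_1(0)\rho^{(l)}-V''\le0$.

The quadratic term is negative. If the two weights have opposite signs, it is $\frac12\hat h_2(0)\int\sigma_l^2$ at leading order. If both are positive, the kernels are (3.8) with $\epsilon\to-\epsilon$ and $\Delta_\varsigma\to\Delta_\varsigma-2\epsilon_+$, so $\hat h_2(\omega)<0$ for $\omega\neq0$. In either case the maximum is at $\sigma_l=0$.

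## 4 The non-equivariant limit

### 4.1 The prepotential condition

In this section $P=\Delta_1\Delta_2$. We write $\mathfrak p_j=\mathrm i\gamma_j$ and introduce the classes

$$
\mathfrak w=\Delta_1\mathfrak r_2+\Delta_2\mathfrak r_1,\qquad \mathfrak f=\Delta_1\mathfrak r_2-\Delta_2\mathfrak r_1,\qquad \mathfrak f^2=\mathfrak w^2-4P\,\mathfrak r_1\!\cdot\mathfrak r_2.\tag{4.1}
$$

Products of classes denote intersection numbers. As $\epsilon\to0$, the sum of (3.5) and (3.11) becomes

$$
S=\sum_j\Big[-\tfrac12V''(u_j)\,\gamma_j^2+\nu_j\,\gamma_j\!\cdot\mathfrak w+\nu_ju_j\,\mathfrak r_1\!\cdot\mathfrak r_2\Big]+\int\mathrm du\,\sigma\,\big(P\rho-V''\big).\tag{4.2}
$$

The instanton density is now a Lagrange multiplier. Varying $\sigma$, $\gamma_j$ and $u_j$ gives, respectively,

$$
P\rho=V'',\qquad V''(u_j)\,\gamma_j=\nu_j\mathfrak w,\qquad P\sigma'(u_j)=\tfrac12V'''(u_j)\,\gamma_j^2-\nu_j\,\mathfrak r_1\!\cdot\mathfrak r_2.\tag{4.3}
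$$

The first equation integrates to $V'(u_j)=P\nu_j$. The constant is fixed by tracelessness for SYM, and by $\nu(0)=0$ for $\mathrm{USp}(2N)$, where the support reaches the origin. **This is the condition (1.2) conjectured in [1,2].**

The second equation reproduces the gauge fluxes found in [1]. The third has no counterpart there. It determines $\sigma$, given that $\sigma$ vanishes at $|u|=c(P)$. The number of instantons per eigenvalue, $k=\sigma/\rho$, and their total number are

$$
\begin{aligned}
&\text{SYM:}&&k=\frac{\mathfrak r_1\!\cdot\mathfrak r_2}{2P}\,\big(c^2-u^2\big),&&K=\frac{N\lambda^2P}{768\pi^4}\,\mathfrak r_1\!\cdot\mathfrak r_2,\\
&\mathrm{USp}(2N)\text{:}&&k=-\frac{\mathfrak f^2}{24P^2}\,\frac{c^3-u^3}u,&&K=-\frac{N^2\,\mathfrak f^2}{8(8-N_f)P}.
\end{aligned}\tag{4.4}
$$

These agree with the limit of (3.20), in which $B/c$ tends to $\mathfrak r_1\!\cdot\mathfrak r_2/P$ and $-\mathfrak f^2/(8P^2)$, respectively. The value of the saddle is

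$$
\log Z\approx\frac12\sum_{\varsigma,\varrho=1}^2\mathfrak r_\varsigma\!\cdot\mathfrak r_\varrho\,\frac{\partial^2\mathcal B(\Delta_1\Delta_2)}{\partial\Delta_\varsigma\partial\Delta_\varrho}
=\begin{cases}\dfrac{g_{\rm YM}^2N^3}{192\pi^2}\,\big(\mathfrak w^2+2P\,\mathfrak r_1\!\cdot\mathfrak r_2\big),&\text{SYM},\\[3mm]
\dfrac{\sqrt2\,N^{5/2}}{10\sqrt{(8-N_f)P}}\,\big(\mathfrak w^2+4P\,\mathfrak r_1\!\cdot\mathfrak r_2\big),&\mathrm{USp}(2N).\end{cases}\tag{4.5}
$$

The instanton term in (4.2) vanishes on shell. This explains why the recipe of [1,2] works: the instantons select the saddle point without adding to its value.

### 4.2 The zero-instanton sector

Suppose instead that we set $\sigma=0$ and drop the first equation in (4.3). For SYM the third equation then has no solution unless $\mathfrak r_1\!\cdot\mathfrak r_2=0$. For $\mathrm{USp}(2N)$, with $\mathfrak w^2$ and $\mathfrak r_1\!\cdot\mathfrak r_2$ positive, the solution and its value are

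$$
u_j^2=\frac{\nu_j\,\mathfrak w^2}{2(8-N_f)\,\mathfrak r_1\!\cdot\mathfrak r_2},\qquad
S_0=\frac45N^{5/2}\sqrt{\frac{\mathfrak w^2\;\mathfrak r_1\!\cdot\mathfrak r_2}{2(8-N_f)}}.\tag{4.6}
$$

On a product of two curves this is the alternative answer of [1, app. D].

On this solution the logarithm of the weight of one instanton is

$$
P\rho-V''=-(8-N_f)\,u\;\frac{\mathfrak f^2}{\mathfrak w^2}.\tag{4.7}
$$

For $\mathfrak f^2<0$ the instantons are exponentially enhanced, so the truncation is inconsistent. This is exactly the range in which (4.4) is positive. For either sign of $\mathfrak f^2$,

$$
\log Z-S_0\approx\frac{\sqrt2\,N^{5/2}}{10\sqrt{(8-N_f)P}}\Big(\sqrt{\mathfrak w^2}-2\sqrt{P\,\mathfrak r_1\!\cdot\mathfrak r_2}\Big)^2\ge0.\tag{4.8}
$$

So if both saddles contribute, the one with instantons is the larger. They coincide only at $\mathfrak f^2=0$. This includes the universal twist at $\Delta_1=\Delta_2=\pi$, where the agreement was noticed in [1].

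### 4.3 Riemann surfaces of higher genus

For SYM, the instanton term in (4.2) can also be seen directly at $\epsilon=0$, without the ADHM integral. Place $k_j$ point-like instantons in the $j$-th Cartan direction. By the Riemann-Roch theorem, the multiplicity of the weight $a_i-a_j$ drops by $k_i+k_j$ in both multiplets. The integrand is therefore multiplied by $\prod_iw_i^{k_i}$, with

$$
w_i=q\prod_{j\ne i}\frac{\cosh(u_i-u_j)-\cos\Delta_1}{\cosh(u_i-u_j)-1},\qquad\log w_i\approx P\rho(u_i)-V''.\tag{4.9}
$$

The second relation follows from (A.3). This weight does not depend on $\mathcal M_4$.

On $\Sigma_{\mathfrak g_1}\times\Sigma_{\mathfrak g_2}$ of higher genus there is no gluing formula, and [1] extends the zero-instanton integrand by using the Riemann-Roch multiplicities. We extend (4.2) in the same way, for both theories. This assumes that the integral over instanton positions is a subleading factor, which we have not shown on non-toric surfaces.

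Let $\mathfrak s_\varsigma$ and $\mathfrak t_\varsigma$ be the fluxes of $\mathfrak r_\varsigma$ on the two curves, so that $\mathfrak r_\varsigma\!\cdot\mathfrak r_\varrho=\mathfrak s_\varsigma\mathfrak t_\varrho+\mathfrak s_\varrho\mathfrak t_\varsigma$. Then (4.5) becomes

$$
\log Z\approx\sum_{\varsigma,\varrho=1}^2\mathfrak s_\varsigma\mathfrak t_\varrho\,\frac{\partial^2\mathcal B(\Delta_1\Delta_2)}{\partial\Delta_\varsigma\partial\Delta_\varrho}.\tag{4.10}
$$

This is the formula conjectured in [1], including its normalization. For $\mathbb P^1\times\mathbb P^1$ it follows from (1.3) with no extra assumption.

## 5 Comparison with holography

For the $\mathrm{USp}(2N)$ theory, $F_{S^5}\approx-9\sqrt2\,\pi N^{5/2}/\big(5\sqrt{8-N_f}\big)$ [23]. Our result can then be written as

$$
\log Z\approx-\frac8{27}F_{S^5}\sum_{l=1}^d\frac{\big(\Delta_1^{(l)}\Delta_2^{(l)}\big)^{3/2}}{2\pi\,\epsilon_1^{(l)}\epsilon_2^{(l)}}.\tag{5.1}
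$$

In massive type IIA, an isolated fixed point contributes $\mp\frac8{27}F_{S^5}(b_1b_2)^{3/2}/(\varepsilon_1\varepsilon_2\varepsilon_3)$ to the on-shell action [13, eq. (3.11)]. Here $\varepsilon_a$ and $b_i$ are the weights of the Killing vector on the six-dimensional spacetime and on the internal hemisphere.

On $\mathbb R^2\times\mathcal M_4$ we take $\varepsilon_{1,2}=\epsilon_{1,2}^{(l)}$, $\varepsilon_3=2\pi$ and $b_\varsigma=\Delta_\varsigma^{(l)}$. These obey the supersymmetry constraint $b_1+b_2=\varepsilon_1+\varepsilon_2+\varepsilon_3$. With the lower sign, the on-shell action is then $-\log Z$. Equation (5.1) is also the entropy function proposed in [11], specialized to smooth manifolds with the topological twist.

For SYM, with $\tau=4\pi\mathrm i/g_{\rm YM}^2$, we find

$$
\log Z\approx\frac{\mathrm i}{2\pi\tau}\Big\langle\frac{N^3}{24}(\Delta_1\Delta_2)^2\Big\rangle.\tag{5.2}
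$$

The bracket is the equivariant integral of the large $N$ anomaly polynomial of the $(2,0)$ theory, as expected from [14].

As an example, on $\mathbb P^1\times\mathbb P^1$ we can shift $\Delta_\varsigma$ to a symmetric origin and obtain

$$
\log Z\approx\sum_{\eta_1,\eta_2=\pm1}\frac{\eta_1\eta_2}{\epsilon_1\epsilon_2}\,
\mathcal B\Big(\prod_{\varsigma=1}^2\big(\Delta_\varsigma+\tfrac12\eta_1\epsilon_1\mathfrak s_\varsigma+\tfrac12\eta_2\epsilon_2\mathfrak t_\varsigma\big)\Big).\tag{5.3}
$$

This includes both angular momenta. For $\epsilon_1\to0$ it reduces to the two-block formula of [7].

## 6 Discussion and future directions

The prepotential condition of [1,2] and the gravitational block formula both follow from the saddle point equations of (1.1), once the instantons are kept. For the $\mathrm{USp}(2N)$ theory with generic flavor flux, the saddle carries an instanton number of order $N^2$.

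The main open problem is to determine the contours and show that this saddle dominates. It would also be useful to derive the instanton measure on non-toric surfaces, which would remove the assumption in section 4.3.

The counting of variables in section 1.2 does not depend on the gauge theory. We therefore expect the same mechanism in the long quivers dual to type IIB solutions, and on toric orbifolds. In gravity, the derivation of the blocks in [12] also uses variables beyond the two-form fluxes, called higher times. It is natural to ask whether they are dual to the distribution (3.20).

## A The instanton kernels

For real $\eta$ define

$$
\ell_\eta(u)=\log s_\eta(\mathrm iu)-|u|=-2\sum_{n\ge1}\frac{\cos n\eta}n\,e^{-n|u|}.\tag{A.1}
$$

The ratios (2.9) have as many factors in the numerator as in the denominator. So the terms $|u|$ cancel, and $h_{1,2}$ are the corresponding signed sums of the $\ell_\eta$.

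With $\hat f(\omega)=\int_{\mathbb R}\mathrm du\,e^{\mathrm i\omega u}f(u)$ and $|\eta|\le2\pi$, we have

$$
\hat\ell_\eta(\omega)=-4\sum_{n\ge1}\frac{\cos n\eta}{n^2+\omega^2}=\frac2{\omega^2}-\frac{2\pi\cosh\big((\pi-|\eta|)\omega\big)}{\omega\sinh\pi\omega},\tag{A.2}
$$

and in particular

$$
\hat\ell_\eta(0)=|\eta|\,(2\pi-|\eta|)-\frac{2\pi^2}3.\tag{A.3}
$$

Let $M=\frac12(\Delta_1+\Delta_2)=\pi+\epsilon_+$ and $m=\frac12(\Delta_1-\Delta_2)=\zeta-\pi$. When $\epsilon_{1,2}<0$, we have $\pi-|\epsilon_+|=M$, and so

$$
\hat h_1=\frac{2\pi\,(\cosh M\omega-\cosh m\omega)}{\omega\sinh\pi\omega}.
$$

This is the first formula in (3.8).

In $H_2$, the factors independent of $\zeta$ have $\pi-|\eta|=M\pm\epsilon_+$ in the numerator and $M\pm\epsilon_-$ in the denominator. The other factors have $-m\pm\epsilon_-$ in the numerator and $-m\pm\epsilon_+$ in the denominator. Hence

$$
\hat h_2=-2\,(\cosh\epsilon_+\omega-\cosh\epsilon_-\omega)\,\hat h_1,
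$$

which is the second formula in (3.8).

For arbitrary signs of $\epsilon_{1,2}$, the same signed sums of (A.3) give (3.22). The case $\epsilon_{1,2}>0$ follows from the invariance of (2.9) under $\epsilon\to-\epsilon$ at fixed $\zeta$.

## B Error estimates

The constants below may depend on $\epsilon$, $\Delta$, the flavor fluxes and the rescaled profiles, but not on $N$ or $L$.

**One-loop determinants.** The sum $\sum_w|m_w|$ is at most the total dimension of the cohomology of the line bundle, which grows at most quadratically with the flux. The last term of (3.2) therefore contributes at most a constant times

$$
\big(1+|\alpha(u)|\big)^2\,\big|\log\big(1-e^{-|\alpha(u)|}\big)\big|
$$

for each nonzero weight $\alpha$. This is bounded by an integrable decreasing function of $|\alpha(u)|$. The spacing of the eigenvalues is at least of order $L/N$, so the sum over weights is $O(N^2/L)$.

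Zero weights give $O(N)$. For $\mathrm{USp}(2N)$, the terms linear in $u$ from the long roots and fundamentals are $O(NL)$. The classical term of that theory, and the phase omitted in (2.8), are $O(N^2)$. Replacing (3.5) by (3.6) costs $O(NL)$.

**Sums over instantons.** Choose $v_I$ so that the integral of $\sigma$ up to $v_I$ equals $I-\frac12$. The counting function of the $v_I$ then differs from the integral of $\sigma$ by at most one. For any $f$ vanishing at infinity, integration by parts gives

$$
\Big|\sum_If(v_I)-\int f\sigma\Big|\le\operatorname{Var}f,\tag{B.1}
$$

where $\operatorname{Var}f$ is the total variation. An analogous bound holds for the $u_j$.

The function $h_1$ is even and has bounded variation. Hence, with $*$ denoting convolution,

$$
\sum_Ih_1(v_I-u)=(h_1*\sigma)(u)+O(1)=P\sigma(u)+O\big(1+\|\sigma''\|_\infty\big).
$$

Since $\|\sigma''\|_\infty=O(N/L)$, summing over $u=u_j$ gives the first relation in (3.10) with error $O(N^2/L+NL)$.

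The function $h_2$ has a logarithmic singularity at the origin. The spacing of the $v_I$ is at least $\delta=1/\|\sigma\|_\infty$, which is of order $1/(NL)$. Replace $h_2$ by the constant $h_2(\delta)$ on $|u|<\delta$. This leaves all terms with $I\ne J$ unchanged and changes $h_2*\sigma$ by $O(1)$. The truncated function has variation $O(\log N)$, and so does its value at the origin. By (B.1),

$$
\sum_{J\ne I}h_2(v_I-v_J)=(h_2*\sigma)(v_I)+O(\log N).
$$

We sum over $I$ and apply (B.1) again, with $\operatorname{Var}(h_2*\sigma)=O(NL)$. By Plancherel's theorem,

$$
\sum_{I<J}h_2(v_I-v_J)=\frac1{4\pi}\int\mathrm d\omega\,\hat h_2(\omega)\,|\hat\sigma(\omega)|^2+O(NL^2\log N).\tag{B.2}
$$

By (3.8), $\hat h_2+e_1P\omega^2=O(\omega^4)$ uniformly on the real line. This gives the second relation in (3.10), with a further error of order $\int(\sigma'')^2=O(N^2/L)$.

Finally, the factor $C^K/K!$, the remainder in (3.7), and the diagonal image term $\sum_Ih_2(2v_I)$ are all $O(NL^2\log N)$. The total error is $O(N^2+NL^2\log N)$, as claimed.
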